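\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ad}{a^\dagger}
\newcommand{\Veff}{V_{\rm eff}}

\begin{document}

\title{Effective Potential of the Dilute Bose Gas:\\
From the Lee--Yang Theorem to Quantum and Thermal Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the one-particle-irreducible (1PI) effective potential of a dilute three-dimensional Bose gas through Lee--Huang--Yang order, as a function of the order parameter and for temperatures up to the scale of the interaction energy. The Gross--Pitaevskii field theory is regularized on a lattice with an arbitrary finite repulsion. Where the Bogoliubov spectrum is gapped, we prove that the exact potential equals the renormalized one-loop expression, with a remainder smaller than the one-loop term by a power of the density. The same holds for its first derivatives. Where the one-loop expression is complex, the exact potential is constant to the same accuracy. It follows that inserting the gapless spectrum before differentiating the potential omits a term as large as the Lee--Huang--Yang correction itself. The proof is based on a Lee--Yang theorem for space-time dependent sources and does not assume Bose--Einstein condensation.
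\end{abstract}

\maketitle

\section{Introduction}

The effective potential is the free energy of a many-body system whose order parameter is held at a prescribed value \cite{jona,coleman}. Its minimum gives the equilibrium grand potential, and its slope gives the nonlinear term in the equation for the order parameter. For the dilute Bose gas it is usually computed by a loop expansion \cite{braaten,andersen}. Recently Salasnich \cite{salasnich} presented the quantum-thermal one-loop potential of the Gross--Pitaevskii (GP) field theory, built on a gapped Bogoliubov spectrum, and used it to obtain generalized GP and Josephson equations. Such calculations carry no bound on the neglected terms and need a prescription for the ultraviolet divergence. They also give a complex result at small values of the order parameter, whereas the exact potential is real and convex \cite{fujimoto}.

The rigorous theory has so far concerned the minimum of the potential. The Lee--Huang--Yang (LHY) formula \cite{lhy} for the energy of the continuum gas is now a theorem \cite{yauyin,fs,basti}, and the next term is known as an upper bound \cite{boss}. The free energy is known to LHY order at temperatures comparable with the chemical potential \cite{hhnst,hhst,fournais}. Recent preprints establish condensation and the Bogoliubov depletion in the ground state \cite{openai}. For lattice bosons, Mokrza\'nski, Napi\'orkowski and Wojtkiewicz \cite{mnw} proved the leading term of the energy. We know of no proof to LHY order, on the lattice or in the continuum, for the effective potential away from its minimum, which is where the gapped spectrum appears.

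This work provides such a proof for the lattice-regularized GP theory, at zero and finite temperature and with a power-law remainder. It covers the gapped region, the flat region, and the boundary between them. We first show that the partition function has no zeros when the sources have positive real part. This allows us to differentiate the leading-order GP equation with respect to the sources, and so to obtain the Bogoliubov momentum distribution with the full scattering length. The potential then follows by integrating the depletion over the chemical potential at fixed order parameter. The cubic transformations used in Refs.~\cite{hhnst,hhst} are not needed.

\section{Gross--Pitaevskii field theory on a lattice}

\subsection{Exact effective potential}

Let us consider bosons on a periodic cubic lattice with $L^3$ sites. The lattice spacing, $\hbar$, $k_B$ and twice the particle mass are set equal to one. The Hamiltonian is
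\beq
H=\sum_k\varepsilon_k\,\ad_k a_k+{U\over2}\sum_x \ad_x\ad_x a_xa_x ,
\qquad \varepsilon_k=2\sum_{j=1}^3(1-\cos k_j),
\eeq
where $\varepsilon_k$ is the symbol of the lattice operator $-\Delta$ and $U>0$ is fixed. For $\omega\ge0$ we set
\beq
I_\omega=\int_{[-\pi,\pi]^3}{d^3k\over(2\pi)^3}\,{1\over2(\varepsilon_k+\omega)},
\qquad {1\over g_\omega}={1\over U}+I_\omega .
\eeq
The renormalized coupling is $g=g_0=8\pi a_s$, with $a_s$ the scattering length \cite{mnw}. The small parameter will be the density, so that the healing length is much larger than the lattice spacing.

For a translation-invariant state, let $e$, $s$ and $n$ be the energy, entropy and particle number per site. By gauge symmetry we may take the order parameter $\psi=\av{a_x}$ to be nonnegative. We write
\beq
b_x=a_x-\psi,\qquad n_k=\av{b_k^\dagger b_k},\qquad
\tilde n=n-\psi^2=\int_k n_k ,
\eeq
where $\int_k$ stands for $L^{-3}\sum_k$. The exact 1PI effective potential is
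\beq
\Veff(\psi,\mu)=\min\{\,e-Ts-\mu n\ :\ \av{a_x}=\psi\,\}.
\label{defV}
\eeq
For $T=1/\beta>0$ the minimizer is the Gibbs state of
\beq
H_h=H-\mu N-h\sum_x(a_x+\ad_x),
\eeq
where $h\ge0$ is the unique source for which $m(h)=\av{a_x}$ equals $\psi$. Thus Eq.~(\ref{defV}) is the usual Legendre transform. It is convex and nondecreasing in $\psi\geq 0$, and
\beq
{\partial\Veff\over\partial\psi}=2h,\qquad
{\partial\Veff\over\partial\mu}=-\psi^2-\tilde n .
\label{HF}
\eeq

\subsection{Quantum-thermal effective potential}

For $\mu\le g\rho$ we introduce the gapped Bogoliubov spectrum
\beq
E_k=\sqrt{A_k^2-g^2\rho^2},\qquad A_k=k^2-\mu+2g\rho ,
\label{spectrum}
\eeq
and the continuum integral
\beq
W(\rho,\mu)=\int_{\mathbb R^3}{d^3k\over(2\pi)^3}
\left[{E_k-A_k\over2}+{g^2\rho^2\over4k^2}+T\ln\left(1-e^{-E_k/T}\right)\right].
\label{W}
\eeq
Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it Fix $U>0$ and $K\ge1$. Let
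\beq
\rho=\max\{\psi^2,\ \mu/g\},\qquad \mu\ge-K\rho,\qquad 0<T\le K\rho .
\eeq
If $\rho$ is small enough and $L\ge L_0(\rho)$, then
\beq
\Veff(\psi,\mu)=-\mu\rho+{g\over2}\rho^2+W(\rho,\mu)+O(\rho^{5/2+1/900}).
\label{main}
\eeq
If moreover $g\psi^2-\mu\ge\rho/K$, so that $\rho=\psi^2$, then
\beq
{\partial\Veff\over\partial(\psi^2)}=g\rho-\mu+{\partial W\over\partial\rho}+O(\rho^{3/2+1/900}),
\qquad
\tilde n=-{\partial W\over\partial\mu}+O(\rho^{3/2+1/900}).
\label{main2}
\eeq
The implied constants depend only on $U$ and $K$, and $L_0$ depends only on $\rho$, $U$ and $K$.}
\medskip

Since the bounds are uniform in $L$ and $T$, Eq.~(\ref{main}) also holds in the thermodynamic limit and at $T=0$. The term $W$ scales as $\rho^{5/2}$, and the lattice enters only through the mass and $a_s$.

For $g\psi^2>\mu$, Eq.~(\ref{main}) is the one-loop potential of Ref.~\cite{salasnich} in dimensional regularization, because the terms added to $E_k/2$ in Eq.~(\ref{W}) are pure powers of $k$. (The last term under the square root is printed there as $g^2|\bar\psi|^2$ and should read $g^2|\bar\psi|^4$.) For $0<g\psi^2<\mu$ that potential is complex, while the right side of Eq.~(\ref{main}) is real and independent of $\psi$.

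We shall need two elementary properties of $W$. First,
\beq
-{\partial W\over\partial\mu}=\int_{\mathbb R^3}{d^3k\over(2\pi)^3}\,{\cal N}(k^2),
\qquad
{\cal N}(k^2)={A_k\over E_k}\left({1\over e^{E_k/T}-1}+{1\over2}\right)-{1\over2},
\label{calN}
\eeq
and ${\cal N}$ is largest at $\mu=g\rho$, where it is still integrable. Second, $W_0(\rho)=W(\rho,g\rho)$ is a constant times $\rho^{5/2}$ plus a thermal part whose derivative is $O(T^{3/2})$. Hence, by scaling,
\beq
|\partial W/\partial\mu|+|W_0'|\le C\rho^{3/2}.
\label{Wbound}
\eeq

In what follows $C$ and $c$ are positive constants depending on $U$ and $K$, and $\rho$ is small. Unless stated otherwise we use
\beq
\sigma={1\over300},\qquad \omega=\rho^{1-\sigma},\qquad
\delta=\rho^{1/12-\sigma},\qquad t=\rho^{-5/6}.
\label{param}
\eeq
Momentum sums of explicit functions on the periodic lattice are replaced by integrals. In each case the function has an infrared cutoff depending only on $\rho$. The error is therefore negligible for $L\ge L_0(\rho)$, with $L_0$ locally bounded and independent of $T$.

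\section{Quantum and thermal fluctuations in an external source}

\subsection{Lee--Yang property}

Let $X$ be a product of $|X|$ fields $a_x(\tau)$ or $\ad_x(\tau)$ on the imaginary-time circle of length $\beta$, with a prescribed order at coinciding times. For continuous sources $J_x(\tau)$ and $J'_x(\tau)$ we define
\beq
Z_X={\rm Tr}\,{\cal T}\Big\{X\exp\Big[-\int_0^\beta d\tau\,
\Big(H-\mu N-\sum_x(J_x\ad_x+J'_xa_x)\Big)\Big]\Big\},
\eeq
where ${\cal T}$ places later times to the left, and $\av X=Z_X/Z_1$. For positive sources the evolution has positive matrix elements in the occupation basis, so $Z_X>0$. We claim that, for any further field $\Phi$,
\beq
Z_X\ne0,\qquad {\rm Re}\,{Z_{X\Phi}\over Z_X}\ge0
\qquad\mbox{whenever }{\rm Re}\,J>0,\ {\rm Re}\,J'>0 .
\label{LY}
\eeq
This is a bosonic version of the theorems of Lee and Yang \cite{leeyang} and of Suzuki and Fisher \cite{suzuki}. We prove it by the method of stable polynomials \cite{liebsokal,borcea}, which has recently been applied to quantum spin Hamiltonians \cite{wong,wei}.

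Call a polynomial stable if it is identically zero, or if it has no zero when all its variables have positive real part. By Hurwitz's theorem this property survives locally uniform limits, and also setting a variable to zero. Factorizing a nonzero stable $P$ in one variable $z$ shows that ${\rm Re}\,(\partial_zP/P)\ge0$ in the same domain. We use one published fact, a special case of Proposition 2.2 of Ref.~\cite{liebsokal}: for $r\ge0$ the operator $1+r\partial_z\partial_w$ preserves stability. Hence so does $\exp(\partial_z\partial_w)$.

Divide the time circle into $M$ steps of length $\tau_0=\beta/M$, and replace the evolution in each step by
\beq
e^{-\tau_0\sum_k(\varepsilon_k-\mu)\ad_ka_k}\,
\prod_x e^{-\tau_0UN_x(N_x-1)/2}\,(1+\tau_0J_x\ad_x)(1+\tau_0J'_xa_x),
\eeq
with $N_x=\ad_xa_x$. Insert the fields of $X$ and the factor $1+\xi\Phi$, and call the whole product ${\cal O}$. We represent $\ad_x=z_x$ and $a_x=\partial_{z_x}$, and regard $\xi$ and the values of the sources as additional variables. Every factor preserves stability:
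\begin{itemize}
\item The factors $z$ and $1+\xi z$ have no zeros, and $\partial_z$ is covered by the Gauss--Lucas theorem.
\item A zero of $(1+\xi\partial_z)P$ would require $\partial_zP/P=-1/\xi$, which has negative real part. The same argument applies to $1+rz\partial_z$ with $r>0$.
\item The kinetic factor is the substitution $z\mapsto e^{\tau_0(\Delta+\mu)}z$, and this matrix has positive entries.
\item For real $r$ the operator $e^{rN_x}$ is a dilation. Moreover $e^{-\tau_0UN_x^2/2}$ is the limit as $j\to\infty$ of $[(1+rN_x)e^{-rN_x}]^j$ with $r=\sqrt{\tau_0U/j}$.
\end{itemize}
Apply ${\cal O}$ to the stable polynomial $\prod_x(1+z_xw_x/j)^j$, then apply $\exp(\sum_x\partial_{z_x}\partial_{w_x})$, and set $z=w=0$. The result is a stable polynomial in $\xi$ and the sources. It equals the trace of ${\cal O}$ in the occupation basis with weights $\prod_x j!/[(j-N_x)!\,j^{N_x}]$, taken as zero if some $N_x>j$. These weights increase to one as $j\to\infty$.

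We let $j\to\infty$ and then $M\to\infty$. In finite volume the interaction grows as $N^2$, while each field grows as $\sqrt N$. The term of order $i$ in bounded sources is therefore at most ${\rm const}^{\,i+1}/\sqrt{i!}$, uniformly in $j$ and $M$, and it converges by the Lie product formula. Thus the polynomials converge locally uniformly to $Z_X+\xi Z_{X\Phi}$.

Now restrict the sources to a complex line through the given ones and positive ones. The limit is not identically zero, so by Hurwitz's theorem it has no zero with ${\rm Re}\,\xi>0$. The same argument without the factor $1+\xi\Phi$ gives $Z_X\ne0$. This proves Eq.~(\ref{LY}).

As for ferromagnets \cite{frohlich,simon}, the Lee--Yang property bounds the correlations. If $f$ is analytic for $|z|<r$, with ${\rm Re}f\ge0$ and $f(0)>0$, then
\beq
|f(z)|\le f(0)\,{r+|z|\over r-|z|},\qquad |f'(0)|\le {2f(0)\over r}.
\label{cara}
\eeq
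Let $J=h(1+\eta)$ and $J'=h(1+\eta')$ with $h>0$, and let $\|\eta\|$ denote the supremum of $|\eta|$ and $|\eta'|$. Since $\av X$ is a product of $|X|$ ratios of the form (\ref{LY}), we obtain
\beq
|\av X_\eta|\le7^{|X|}\av X_{0}\qquad\mbox{for complex }\|\eta\|\le3/4 .
\label{harnack}
\eeq
Next, at a real point with $\|\eta\|\le1/2$, we differentiate $\ln\av X$ in a real direction of norm one and use Eq.~(\ref{cara}) with $r=1/2$. The supremum over directions gives, for $\Phi=a$ or $\ad$,
\beq
\sum_y\int_0^\beta d\tau\,
\big|\av{X\Phi_y(\tau)}-\av X\av{\Phi_y(\tau)}\big|\le{4|X|\over h}\,\av X .
\label{cluster}
\eeq
This clustering bound holds at every coupling, temperature and volume.

\subsection{Gross--Pitaevskii equation in imaginary time}

Let us assume
\beq
m(h)\le\sqrt\rho,\qquad |\mu|\le\omega,\qquad
h_-\le h\le h_+ ,\qquad h_-=\tfrac12\rho^{3/2+\sigma},\quad h_+=3\omega\sqrt\rho .
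\label{window}
\eeq
Write $\varphi=\av a$ and $\tilde\varphi=\av{\ad}$. We show that for real $\|\eta\|\le1/2$, at every space-time point,
\beq
U\av{\ad aa}=g\,\tilde\varphi\,\varphi^2+O(\delta\rho^{3/2}).
\label{closure}
\eeq
It suffices to consider the origin. By Eq.~(\ref{harnack}), $\varphi$ and $\tilde\varphi$ are at most $7\sqrt\rho$. The parameters (\ref{param}) satisfy
\beq
3t<\beta,\qquad \sqrt{\omega t}+t^{-1/2}\le C\delta,\qquad
ht+{1\over h\,t^{5/2}}\le C\delta\sqrt\rho .
\label{small}
\eeq

As long as $a_y(\tau)$ does not cross a creation operator of $X$, it obeys
\beq
(\partial_\tau-\Delta-\mu)\av{Xa_y(\tau)}
=J_y(\tau)\av X-U\av{X(\ad aa)_y(\tau)}\le2h\av X .
\label{eom}
\eeq
In terms of the heat kernel $p_r=e^{r\Delta}$ this gives
\beq
\av{Xa_y(\tau)}\le e^{\omega r}\Big[\sum_{y'}p_r(y-y')\av{Xa_{y'}(\tau-r)}+2hr\av X\Big].
\label{sub}
\eeq
Call a product of at most five fields ordered if all its times lie in $[-t,0]$ and every $\ad$ stands to the left of every $a$. If $Xa_y(\tau)$ is ordered, Eq.~(\ref{sub}) holds for $r\le2t$. We average it over $r\in[t,2t]$ and use $p_r\le Ct^{-3/2}$ together with Eqs.~(\ref{cluster}) and (\ref{small}). This yields
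\beq
\av{Xa_y(\tau)}\le\av X\Big[{1\over t}\int_t^{2t}dr\sum_{y'}p_r(y-y')\,\varphi_{y'}(\tau-r)
+C\delta\sqrt\rho\Big]\le C\sqrt\rho\,\av X .
\label{upper}
\eeq
Once all the annihilation operators are removed in this way, the creation operators are removed by the time-reversed argument. Hence
\beq
\av X\le C\rho^{|X|/2}\qquad\mbox{for ordered }X,
\label{moments}
\eeq
and the same holds in every translated time window.

In particular $(\partial_\tau-\Delta)\varphi=O(\omega\sqrt\rho)$ everywhere. Duhamel's formula gives
\beq
\varphi(\tau)=p_r\varphi(\tau-r)+O(\omega r\sqrt\rho),\qquad
|\nabla\varphi|\le C\sqrt{\omega\rho},
\label{smooth}
\eeq
where the second bound uses $\sum_y|\nabla p_r(y)|\le Cr^{-1/2}$ over a time interval of length $1/\omega$.

Let $\varphi_0$ and $\tilde\varphi_0$ be the values at the origin. Take $X=\ad_0(0)$ or $X=\ad_0(0)a_{y'}(-t)$, and set
\beq
D(y)={\av{Xa_y(-t)}\over\av X}-\varphi_0 .
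\eeq
Equations (\ref{upper}) and (\ref{smooth}) imply $D(y)\le C\sqrt\rho\,(\delta+\sqrt\omega\,|y|)$. The positive part of $D$ therefore has $p_t$-average at most $C\delta\sqrt\rho$.

For a bound in the other direction, use Eq.~(\ref{sub}) at $\tau=-t+r$, multiply by $p_{t-r}(y)$, sum over $y$, and average over $r\in[0,t/2]$. By Eqs.~(\ref{cluster}) and (\ref{smooth}) the left side becomes $\av X[\varphi_0+O(\delta\sqrt\rho)]$. Thus $\sum_yp_t(y)D(y)\ge-C\delta\sqrt\rho$, and consequently $\sum_yp_t(y)|D(y)|\le C\delta\sqrt\rho$. Applying this with both choices of $X$ to the function $G(y,y',\tau)=\av{\ad_0(0)a_y(\tau)a_{y'}(\tau)}$, we find
\beq
\sum_{y,y'}p_t(y)p_t(y')\,\big|G(y,y',-t)-\tilde\varphi_0\varphi_0^2\big|\le C\delta\rho^{3/2}.
\label{factor}
\eeq

It remains to propagate the pair to time zero. Let $H_2=-\Delta_y-\Delta_{y'}+U\delta_{yy'}$ be the two-body Hamiltonian. Commuting $a_ya_{y'}$ with the Hamiltonian gives, for $-t<\tau<0$,
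\beq
(\partial_\tau+H_2)G=2\mu G+
\big\langle\ad_0(0)\,[J_ya_{y'}+J_{y'}a_y-U(N_y+N_{y'})a_ya_{y'}](\tau)\big\rangle .
\eeq
All products on the right are ordered, so the right side is $O(\omega\rho^{3/2})$ by Eq.~(\ref{moments}). The kernel of $e^{-rH_2}$ lies between zero and $p_r\otimes p_r$. Duhamel's formula and Eq.~(\ref{factor}) then give
\beq
G(0,0,0)=\tilde\varphi_0\varphi_0^2\sum_{y,y'}e^{-tH_2}(0,0;y,y')+O(\delta\rho^{3/2}).
\eeq
By the Feynman--Kac formula the sum is the expectation of $e^{-U{\cal L}_t}$. Here ${\cal L}_t$ is the time spent at the origin, up to time $t$, by the walk with generator $2\Delta$ started there. For large $L$ we may use the walk on $\mathbb Z^3$. Then ${\cal L}_\infty$ is exponentially distributed with mean $I_0$, and the mean of ${\cal L}_\infty-{\cal L}_t$ is $O(t^{-1/2})$. The sum is therefore $(1+UI_0)^{-1}+O(\delta)=g/U+O(\delta)$, which proves Eq.~(\ref{closure}).

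Equations (\ref{eom}) and (\ref{closure}) show that the exact mean field obeys the imaginary-time GP equation, to leading order, with the renormalized coupling $g$.

\subsection{Gapped Bogoliubov spectrum}

We now consider the minimizer of Eq.~(\ref{defV}) in the region
\beq
\psi^2=\rho,\qquad -\omega\le\mu\le g\rho-\rho^{1+\sigma}.
\label{gapped}
\eeq
Let us check that its source $h(\mu)$ satisfies Eq.~(\ref{window}). Whenever Eq.~(\ref{window}) holds, Eqs.~(\ref{eom}) and (\ref{closure}) give
\beq
h=-\mu m+U\av{\ad aa}=(gm^2-\mu)m+O(\delta\rho^{3/2}).
\label{eos0}
\eeq
If $h(\mu)>h_+$, then $m(h_+)<\sqrt\rho$, and Eq.~(\ref{eos0}) at $h=h_+$ is contradictory. The value $h(\mu)=h_-$ is also excluded by Eq.~(\ref{eos0}), since $\delta\ll\rho^\sigma$. Finally, $h(\mu)$ is continuous, and $h(-\omega)\ge\omega\sqrt\rho>h_-$ by the first equality in Eq.~(\ref{eos0}), which is exact. Thus Eqs.~(\ref{window}) and (\ref{eos0}) hold throughout the region (\ref{gapped}).

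The key step is to differentiate Eq.~(\ref{closure}). Let $(\eta,\eta')$ be $z$ times a real direction of norm one, and let $\Psi(z)=U\av{\ad aa}-g\tilde\varphi\varphi^2$ at the origin. This function is analytic and $O(\rho^{3/2})$ for $|z|\le3/4$, by Eqs.~(\ref{harnack}) and (\ref{moments}). It is $O(\delta\rho^{3/2})$ for real $|z|\le1/2$. A difference quotient with step $\sqrt\delta$, together with Cauchy's bound on $\Psi''$, gives $|\Psi'(0)|\le C\sqrt\delta\,\rho^{3/2}$.

Let $R_x$ be the operator $U\ad_xa_xa_x-g\rho(2a_x+\ad_x)$ minus its mean. Taking the supremum over directions, we obtain at $\eta=\eta'=0$
\beq
\sum_y\int_0^\beta d\tau\,|\av{R_0(0)\Phi_y(\tau)}|
\le{C\sqrt\delta\,\rho^{3/2}\over h}\le C\theta,\qquad \theta=\rho^{1/24-3\sigma/2}.
\label{residual}
\eeq
By complex conjugation the same bound holds for $R^\dagger$.

In the rest of this subsection $A_k$ and $E_k$ are given by Eq.~(\ref{spectrum}) with $\varepsilon_k$ in place of $k^2$. The exact equation of motion reads $[H_h,b_k]=-A_kb_k-g\rho\,b_{-k}^\dagger-R_k$. We introduce $c_k=u_kb_k+v_kb_{-k}^\dagger$, with $u_k,v_k\geq 0$ and $u_k^2=1+v_k^2=(A_k+E_k)/(2E_k)$. Then
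\beq
[H_h,c_k]=-E_kc_k-u_kR_k+v_kR_{-k}^\dagger .
\eeq
For $Y=c_k^\dagger$ or $Y=c_{-k}$, we integrate the resulting equation for $\av{c_k(\tau)Y}$ from $0$ to $\beta$. The endpoint values are $\av{c_kY}$ and $\av{Yc_k}$. By translation invariance and Eq.~(\ref{residual}),
\beq
(1-e^{-\beta E_k})\av{Yc_k}=e^{-\beta E_k}[c_k,Y]+O(u_k^2\theta).
\eeq
In the region (\ref{gapped}) we have $E_k\ge A_k-g\rho\ge\rho^{1+\sigma}$. Hence both $u_k^4\le(A_k+g\rho)/(A_k-g\rho)$ and $(1-e^{-\beta E_k})^{-1}\le1+T/E_k$ are $O(\rho^{-\sigma})$. Inserting $b_k=u_kc_k-v_kc_{-k}^\dagger$, we find, uniformly in $k$,
\beq
n_k={\cal N}(\varepsilon_k)+O(\rho^{1/24-7\sigma/2}).
\label{nk}
\eeq
This is the momentum distribution of a thermal gas of gapped Bogoliubov excitations.

\section{1PI effective potential}

\subsection{Variational bounds}

Equation (\ref{nk}) is not accurate enough at large momenta, where we use an energy estimate instead. In this subsection $\omega$ is any number in $[2U\rho,1]$, and we consider any translation-invariant state with $\psi^2\le\rho$. Let $\gamma=g_\omega\psi^2$, so that $\gamma\le\omega/2$. Completing the square, in the spirit of Refs.~\cite{fs,nnrt}, gives
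\beq
{U\over2}\av{\ad\ad aa}\ge\gamma\,{\rm Re}\av{aa}-{\gamma^2\over2U}
=\gamma\psi^2-{\gamma^2\over2U}+\gamma\,{\rm Re}\av{bb}.
\label{square}
\eeq
A Bogoliubov transformation to operators $d_k$ yields
\beq
\sum_k\Big[(\varepsilon_k+\omega)b_k^\dagger b_k+{\gamma\over2}(b_kb_{-k}+{\rm h.c.})\Big]
=\sum_k\Big[{\cal E}_kd_k^\dagger d_k+{{\cal E}_k-\varepsilon_k-\omega\over2}\Big],
\eeq
with ${\cal E}_k=\sqrt{(\varepsilon_k+\omega)^2-\gamma^2}\ge\frac{\sqrt3}{2}(\varepsilon_k+\omega)$. The constant term is $-\gamma^2I_\omega/2+O(\rho^4\omega^{-3/2})$ per site. With $e_d=\int_k{\cal E}_k\av{d_k^\dagger d_k}$ we obtain
\beq
e+\omega\tilde n\ge{g_\omega\over2}\psi^4+e_d-C\rho^3\omega^{-1/2}.
\label{varlow}
\eeq

The vacuum of the $d_k$ is a Gaussian trial state of the kind used in Refs.~\cite{esy,mnw}. It has $\tilde n\le C\rho^2\omega^{-1/2}$ and $\av{bb}=-\gamma I_\omega+O(\rho^3\omega^{-3/2})$. By Wick's theorem, the two sides of Eq.~(\ref{square}) differ in this state by
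\beq
{U\over2}\Big[\big(\psi^2+\av{bb}-\gamma/U\big)^2+4\psi^2\tilde n+2\tilde n^2\Big]
=O(\rho^3\omega^{-1/2}),
\eeq
because $\psi^2=\gamma I_\omega+\gamma/U$. Hence
\beq
e+\omega\tilde n\le{g_\omega\over2}\psi^4+C\rho^3\omega^{-1/2}
\qquad\mbox{in the $d$-vacuum.}
\label{varup}
\eeq
Since $ck^2\le\varepsilon_k\le k^2$ and $\varepsilon_k=k^2+O(k^4)$, we have $I_0-I_\omega=\sqrt\omega/(8\pi)+O(\omega)$, and so
\beq
g_\omega=g+{g^2\sqrt\omega\over8\pi}+O(\omega).
\label{gomega}
\eeq

The quantity $e_d$ controls both the entropy and the large momenta. For every $T'>0$ the Gibbs principle gives
\beq
e_d-T's\ge T'\int_k\ln(1-e^{-{\cal E}_k/T'})\ge-CT'^{5/2}e^{-\omega/(2T')}.
\label{gibbs}
\eeq
Optimizing over $T'$ and using $T\le K\rho$, we find
\beq
Ts\le C\rho\,e_d^{3/5}\le\tfrac12e_d+C\rho^{5/2}.
\label{entropy}
\eeq
Moreover $n_k\le C\av{d_k^\dagger d_k+d_{-k}^\dagger d_{-k}}+C\rho^2/\varepsilon_k^2$, so that
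\beq
\int_{|k|>\kappa}n_k\le C\,{e_d\over\kappa^2}+C\,{\rho^2\over\kappa}.
\label{tail}
\eeq

\subsection{Gapped region}

Let us return to $\omega=\rho^{1-\sigma}$ and to the region (\ref{gapped}). The minimizer of Eq.~(\ref{defV}) has a value of $e-Ts-\mu\tilde n$ no larger than that of the $d$-vacuum. Since $|\mu|\le\omega$, Eqs.~(\ref{varlow}), (\ref{varup}) and (\ref{entropy}) imply $e_d\le C\rho^{5/2}+C\omega\tilde n$. With $\kappa=\rho^{1/2-2\sigma}$, Eq.~(\ref{tail}) becomes
\beq
\int_{|k|>\kappa}n_k\le C\rho^{3/2+2\sigma}+C\rho^{3\sigma}\tilde n .
\eeq
For $|k|\le\kappa$ we use Eq.~(\ref{nk}). Its error contributes $O(\kappa^3\rho^{1/24-7\sigma/2})$, which is $O(\rho^{3/2+2\sigma})$ because $\sigma\le1/276$. The substitution $q_j=2\sin(k_j/2)$ turns $\varepsilon_k$ into $q^2$, with Jacobian $1+O(\kappa^2)$. Also ${\cal N}(q^2)\le C\rho^2/q^4$ for $|q|\ge\kappa/2$. Adding the two ranges and using Eqs.~(\ref{calN}) and (\ref{Wbound}), we first get $\tilde n\le C\rho^{3/2}$ and then
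\beq
\tilde n=-{\partial W\over\partial\mu}+O(\rho^{3/2+2\sigma}).
\label{depletion}
\eeq

By Eq.~(\ref{HF}), this determines $\Veff$ from its value at $\mu=-\omega$. There Eqs.~(\ref{varlow}), (\ref{varup}), (\ref{gomega}) and (\ref{gibbs}) give matching bounds:
\beq
\Veff(\sqrt\rho,-\omega)=\omega\rho+{g\over2}\rho^2+{g^2\rho^2\sqrt\omega\over16\pi}+O(\rho^{5/2+\sigma/2}).
\eeq
On the other hand, expanding the square root in Eq.~(\ref{W}) gives
\beq
W(\rho,-\omega)={g^2\rho^2\over4}\int_{\mathbb R^3}{d^3k\over(2\pi)^3}
\Big({1\over k^2}-{1\over A_k}\Big)+O(\rho^4\omega^{-3/2})
={g^2\rho^2\sqrt\omega\over16\pi}+O(\rho^{5/2+\sigma/2}),
\eeq
the thermal term being exponentially small. Integrating Eq.~(\ref{depletion}) over an interval of length at most $2\omega$, we conclude that throughout the region (\ref{gapped})
\beq
\Veff(\sqrt\rho,\mu)=-\mu\rho+{g\over2}\rho^2+W(\rho,\mu)+O(\rho^{5/2+\sigma/2}).
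\label{Vgapped}
\eeq

\subsection{Equation of state}

Assume now $g\psi^2-\mu\ge\rho/K$. The second part of Eq.~(\ref{main2}) is contained in Eq.~(\ref{depletion}). For the first part we keep $\rho$, $\mu$ and $T$ fixed and vary the order parameter $\sqrt\rho\,\hat m$, with $\hat m$ in a small fixed interval around $1$. We write the source as $\rho^{3/2}\hat h$. Equation (\ref{eos0}) reads
\beq
\hat h-(g\hat m^2-\mu/\rho)\,\hat m=O(\delta),
\label{eos1}
\eeq
so $\hat h$ stays between two positive constants and covers an interval of length at least $c$.

By Eqs.~(\ref{LY}) and (\ref{cara}) and Cauchy's estimates, each derivative of $\hat m(\hat h)$ is bounded uniformly in $\rho$, $L$ and $T$. We may therefore differentiate Eq.~(\ref{eos1}) with error $O(\sqrt\delta)$, which gives $d\hat m/d\hat h\ge c$. Hence the inverse function also has bounded derivatives of every order. By Eq.~(\ref{HF}) the same is true of
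\beq
{\cal R}(\hat m)=\rho^{-2}\Big[\Veff(\sqrt\rho\,\hat m,\mu)+\mu\rho\hat m^2
-{g\over2}\rho^2\hat m^4-W(\rho\hat m^2,\mu)\Big],
\eeq
since $E_k\ge c\rho$ makes the last term uniformly smooth. Equation (\ref{Vgapped}) gives ${\cal R}=O(\rho^{1/2+1/600})$. Interpolation with the bounded $j$th derivative yields ${\cal R}'=O(\rho^{(1/2+1/600)(1-1/j)})$. A large fixed $j$ proves Eq.~(\ref{main2}).

This result settles the choice between the gapped and the gapless spectrum. As $\mu$ approaches $g\rho$, the correction in Eq.~(\ref{main2}) tends to
\beq
{\partial W\over\partial\rho}=W_0'(\rho)-g\,{\partial W\over\partial\mu}.
\eeq
Inserting the gapless spectrum before differentiating, as in the generalized GP equation of Ref.~\cite{salasnich}, retains only $W_0'$. The omitted term is $g$ times the depletion and has the same order. At $T=0$ the two terms add up to
\beq
\Big({32\over3}+{8\over3}\Big)\,g\rho\sqrt{\rho a_s^3\over\pi}
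={40\over3}\,g\rho\sqrt{\rho a_s^3\over\pi},
\eeq
in agreement with Beliaev's perturbative result \cite{beliaev}. The coefficient $32/3$ belongs to an equation written for the total density, not for $|\av a|^2$.

\subsection{Flat region}

It remains to prove Eq.~(\ref{main}) for $g\rho-\rho^{1+\sigma}\le\mu\le g\rho$. This range includes every $\psi$ with $g\psi^2\le\mu$. The source can now be arbitrarily small, so we need a bound on the depletion that is integrable in $h$.

We first show that every translation-invariant state with density $n=\rho$ satisfies
\beq
e\ge{g\over2}\rho^2+c\int_k\min(k^2,\rho)\,n_k-C\rho^{5/2}|\ln\rho| .
\label{box}
\eeq
The argument follows Refs.~\cite{ly98,nnrt,mnw}. Take a cube of side $\ell=\lfloor\sqrt{c_0/\rho}\rfloor$ and volume $\Omega=\ell^3$, with $c_0$ a small constant. Let $H_\ell$ contain only the sites and bonds of the cube. Each bond energy is nonnegative, so $e\ge\av{H_\ell}/\Omega$.

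The one-particle modes of the cube are real. They are labelled by $q\in(\pi/\ell)\{0,\dots,\ell-1\}^3$ and have energies $\varepsilon_q\ge4/\ell^2$ for $q\ne0$. In this argument $a_0$ denotes the constant mode, $N$ the particle number in the cube, $N_+=N-\ad_0a_0$, and $\Pi=\ad_0\ad_0a_0a_0$.

By the Cauchy--Schwarz inequality the interaction is at least $UP^\dagger P/(2\Omega)$, with $P=\sum_xa_x^2=\sum_qa_q^2$. Put $\alpha_q=\varepsilon_q-2/\ell^2$. We use $Y^\dagger Y\ge0$, first for $Y=P-(g/U)a_0^2$ and then for $Y=a_q+g\,\ad_qa_0^2/(2\alpha_q\Omega)$. This gives
\beq
H_\ell\ge\sum_{q\ne0}\Big[{2\over\ell^2}-{g^2\Pi\over4\alpha_q\Omega^2}\Big]\ad_qa_q
+{\Pi\over2\Omega}\Big[2g-{g^2\over U}-{g^2\over\Omega}\sum_{q\ne0}{1\over2\alpha_q}\Big].
\eeq
Replacing $\alpha_q$ by $\varepsilon_q$ changes $\Omega^{-1}\sum_{q\neq0}1/(2\alpha_q)$ by $O(1/\ell)$. The modes with no vanishing component then contribute at most $I_0$, by monotonicity, and the others contribute $O(\ell^{-1}\ln\ell)$. The last bracket is therefore at least $g-C\ell^{-1}\ln\ell$. We also have $N^2\ge\Pi\ge N^2-N-2NN_+$. For $N\le5\rho\Omega$ and $c_0$ small enough, it follows that
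\beq
H_\ell-{N_+\over\ell^2}+CN\rho^{3/2}|\ln\rho|\ \ge\ {gN^2\over2\Omega}\ \ge\ g\rho N-{g\over2}\rho^2\Omega .
\label{cube}
\eeq
For larger $N$, divide the particles into groups with sizes between $2\rho\Omega$ and $5\rho\Omega$, and drop the repulsion between different groups. Each group contributes at least $g\rho$ per particle, so the inequality between the first and last members of Eq.~(\ref{cube}) holds for all $N$. Finally,
\beq
{\av{N_+}\over\Omega}=\int_k\Big(1-\Big|{1\over\Omega}\sum_{x\in{\rm cube}}e^{ik\cdot x}\Big|^2\Big)n_k
\ge c\int_k\min(\ell^2k^2,1)\,n_k ,
\eeq
which proves Eq.~(\ref{box}).

Now let $F(\rho,h)$ be the minimum of $e-Ts-2h\,{\rm Re}\av a$ at fixed density $n=\rho$. The minimizer is the Gibbs state of $H_h$ with a suitable chemical potential $\mu_h$. With $m=\av a$ we have $\partial_hF=-2m$ and $m^2+\tilde n=\rho$. We write $h=\rho^{3/2}\hat h$ and $\tilde n=\rho^{3/2}\nu$, and take $0\le\hat h\le1$.

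We use the variational bounds with $\omega=2U\rho$. By continuity there is a $d$-vacuum of density $\rho$, and its order parameter is at least $\sqrt\rho-C\rho$. Comparison with it shows that the minimizer satisfies
\beq
e-Ts\le{g\over2}\rho^2+C\rho^{5/2}.
\label{Fup}
\eeq
Equations (\ref{varlow}) and (\ref{entropy}), with $\psi=m$, then give $e_d\le C\rho^{5/2}(1+\nu)$ and $Ts\le C\rho^{5/2}(1+\nu)^{3/5}$. Inserting this in Eqs.~(\ref{box}) and (\ref{Fup}), we obtain
\beq
\int_k\min(k^2,\rho)\,n_k\le C\rho^{5/2}|\ln\rho|\,(1+\nu)^{3/5}.
\label{middle}
\eeq

For the smallest momenta we use the clustering bound again. Equation (\ref{cluster}) gives $\chi_k=\int_0^\beta d\tau\av{b_k(\tau)b_k^\dagger}\le4m/h$. The double commutator is
\beq
D_k=\av{[[b_k,H_h],b_k^\dagger]}=\varepsilon_k-\mu_h+2U\rho\le\varepsilon_k+{h\over m}+2U\rho ,
\eeq
where we used the exact first equality in Eq.~(\ref{eos0}). The spectral representation, with $\coth x\le1+1/x$ and the Cauchy--Schwarz inequality, gives the standard bound $n_k\le T\chi_k+\frac12\sqrt{\chi_kD_k}$ (cf. Ref.~\cite{falk}). Thus $n_k\le C/\hat h$ for $|k|\le\sqrt\rho$.

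For $\rho\le\hat h\le1$ we use this bound when $|k|\le\hat h^{1/8}\sqrt\rho$, and Eq.~(\ref{middle}) otherwise. The result is $\nu\le C\hat h^{-5/8}+C\hat h^{-1/4}|\ln\rho|(1+\nu)^{3/5}$, and hence
\beq
\nu\le C\,\hat h^{-5/8}\,|\ln\rho|^{5/2}.
\label{integrable}
\eeq
For $\hat h<\rho$ the trivial bound $\nu\le\rho^{-1/2}$ will suffice.

We can now remove the source. Let the subscript $1$ refer to the minimizer at $\hat h=\rho^\sigma$. Since $m_1-m\le\sqrt\rho-m\le\tilde n/\sqrt\rho$, Eq.~(\ref{integrable}) gives
\beq
F(\rho,0)=(e-Ts)_1-2\int_0^{h_1}(m_1-m)\,dh
\ge(e-Ts)_1-C\rho^{5/2+3\sigma/8}|\ln\rho|^{5/2}.
\eeq
Set $\mu_1=gm_1^2-m_1^{2+2\sigma}$. By Eq.~(\ref{integrable}) we have $m_1^2\ge\rho/2$, so Eq.~(\ref{Vgapped}) applies at $(m_1,\mu_1)$, with $2K$ in place of $K$. By the definition (\ref{defV}),
\beq
(e-Ts)_1\ge\Veff(m_1,\mu_1)+\mu_1\rho
={g\over2}\rho^2-{g\over2}\tilde n_1^2-m_1^{2+2\sigma}\tilde n_1+W(m_1^2,\mu_1)+O(\rho^{5/2+\sigma/2}).
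\eeq
Using Eqs.~(\ref{Wbound}) and (\ref{integrable}), and $3\sigma/8=1/800$, we arrive at
\beq
F(\rho,0)\ge{g\over2}\rho^2+W_0(\rho)-C\rho^{5/2+1/900}.
\label{Flow}
\eeq

To conclude, let $\rho=\max\{\psi^2,\mu/g\}$ and $\mu_*\le\mu\le g\rho$, with $\mu_*=g\rho-\rho^{1+\sigma}$. Monotonicity in $\psi$ and Eq.~(\ref{HF}) give
\beq
\Veff(\psi,\mu)\le\Veff(\sqrt\rho,\mu_*)-(\mu-\mu_*)\rho .
\eeq
With Eqs.~(\ref{Vgapped}) and (\ref{Wbound}), this is the upper bound in Eq.~(\ref{main}).

For the lower bound we have $\Veff(\psi,\mu)\ge\inf_{n\ge\psi^2}[F(n,0)-\mu n]$. For $\rho/2\le n\le2\rho$, Eqs.~(\ref{Flow}) and (\ref{Wbound}) imply
\beq
\begin{aligned}
F(n,0)-\mu n\ge{}&-\mu\rho+{g\over2}\rho^2+W(\rho,\mu)+(g\rho-\mu)(n-\rho)\\
&+{g\over2}(n-\rho)^2-C\rho^{3/2}|n-\rho|-C\rho^{5/2+1/900}.
\end{aligned}
\eeq
By Eq.~(\ref{Fup}), the convex function on the left is larger at both ends of this interval than at $n=\rho$. Densities outside the interval can therefore be ignored. The term $(g\rho-\mu)(n-\rho)$ is nonnegative for admissible $n$, because either $g\rho=\mu$ or $n\ge\psi^2=\rho$. The next two terms add up to at least $-C\rho^3$. This completes the proof of the Theorem.

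\section{Conclusions}

We have obtained the exact 1PI effective potential of the dilute lattice Bose gas through LHY order, including the thermal contribution, for any finite repulsion and with a remainder uniform in the volume. For $g|\psi|^2>\mu$ the one-loop formula with the gapped spectrum is correct, and its ultraviolet counterterm is derived from the two-body problem. For $g|\psi|^2\le\mu$ the potential is flat to the same accuracy. The slope of the potential shows that an equation for the order parameter must contain the depletion term $g\tilde n$ in addition to the usual LHY and thermal terms.

The result is restricted to uniform static order parameters, three dimensions and $T\le K\rho$, and the exponent $1/900$ is not optimized. We have not justified the real-time equations of Ref.~\cite{salasnich}, which rest on a further adiabatic approximation. Our proof of the Lee--Yang property uses the on-site form of the repulsion, so it does not replace the equilibrium theorems for general continuum potentials. Since Eq.~(\ref{cluster}) holds for nonuniform sources, a natural next step is the effective action of a trapped gas beyond the local density approximation.

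\end{document}
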